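\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Veff}{V_{\mathrm{eff}}}
\newcommand{\rlin}{\rho_{\mathrm{lin}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Optimal estimates for a pile-up of dislocation walls]{Optimal discrete-to-continuum estimates for a pile-up\\ of dislocation walls, uniformly in all scaling regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $n$ walls of edge dislocations that are pushed against a pinned wall by a constant stress. Geers, Peerlings, Peletier and Scardia showed that the energy has five different $\Gamma$-limits as $n\to\infty$, depending on a parameter $\beta$. We prove estimates at finite $n$ whose constants do not depend on $\beta$.

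First we prove the liminf and limsup inequalities with explicit errors that are independent of the configuration, and we show that the errors in the energy are optimal between the two critical regimes. Then we show that a single continuum profile predicts the position of every wall of the ground state up to a bounded number of local spacings, for all values of $\beta$ and including both boundary layers. The minimal energy equals the sum of the minima of the two critical models minus that of the intermediate model, up to a relative error $O(1/n)$. Both orders are optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Upscaling a pile-up}
Continuum theories of plasticity describe large numbers of dislocations by a density. A standard test for such theories is a pile-up of infinite vertical walls of edge dislocations against an obstacle. Geers, Peerlings, Peletier and Scardia~\cite{GPPS} computed the $\Gamma$-limit of its energy as the number $n$ of walls tends to infinity. They found five limits, corresponding to $\beta\ll1/n$, $\beta\sim1/n$, $1/n\ll\beta\ll1$, $\beta\sim1$ and $\beta\gg1$ (Cases 1--5), where $\beta$ is a dimensionless parameter. In each case they deduced that the ground states converge weakly.

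A given pile-up has one value of $n$ and one value of $\beta$, and a $\Gamma$-limit does not say how well any of the five models describes it. Weak convergence also says nothing about individual walls, for instance about the length of the pile-up. This paper answers both questions.

\subsection{The model}
A \emph{configuration} is a vector of positions $0=x_0\le x_1\le\dots\le x_n$. In the notation of~\cite{GPPS} we measure lengths in units of $h/\pi$ and energies in units of $K/\pi^2$. The energy is then
\begin{equation}\label{E}
E(x)=\sum_{0\le i<j\le n}V(x_j-x_i)+\sigma\sum_{i=1}^nx_i,\qquad V(s)=s\coth s-\log(2|\sinh s|),\qquad \sigma=\frac{\pi}{n\beta^2}.
\end{equation}
It is strictly convex and has a unique minimiser $x^*$. We set
\[
f(s):=-V'(s)=\frac{s}{\sinh^2s},\quad a:=\int_0^\infty V=\frac{\pi^2}6,\quad \Veff(d):=\sum_{k\ge1}V(kd),\quad P(d):=-\Veff'(d)=\sum_{k\ge1}kf(kd).
\]
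Thus $P(d)$ is the pressure in a lattice with spacing $d$. For a measure $\mu$ of mass $n$ on $[0,\infty)$ we define $E_k(\mu):=I_k(\mu)+\sigma\int x\,d\mu$, where
\[
I_2(\mu):=\frac12\iint V(x-y)\,\mu(dx)\mu(dy),\qquad I_3(\mu):=a\int\rho^2,\qquad I_4(\mu):=\int\rho\,\Veff(1/\rho).
\]
Here $\rho$ is the density of $\mu$, and $I_3=I_4=\infty$ if there is none. Up to scaling, $E_2$, $E_3$ and $E_4$ are the limits $E^{(2)}$ (with $c=n\beta$), $E^{(3)}$ and $E^{(4)}$ (with $c=\beta$) of~\cite{GPPS}. We call $E_2$ the \emph{mean-field} model and $E_4$ the \emph{lattice} model. The minimal values of $E$ and $E_k$ are denoted by $G$ and $G_k$.

\subsection{Main results}
Let $\mu_x:=\sum_{i=1}^n\delta_{x_i}$. We call two measures $(u,v)$-\emph{close} if
\[
\mu((-\infty,y-u])-v\le\mu'((-\infty,y])\le\mu((-\infty,y+u])+v\qquad\text{for all }y,
\]
that is, if they agree up to a displacement $u$ and up to $v$ walls.

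\begin{thm}[$\Gamma$-convergence with rates]\label{th:gamma}
There is an absolute constant $C$ such that the following holds for all $n\ge C$. Let $k\in\{2,3\}$ and $\beta\le\frac12$, or let $k=4$ and $\beta>0$, and set
\[
\begin{aligned}
u_2&=n\beta^2,& u_3&=1+n\beta^2,& u_4&=\log(2+\beta),\\
\varepsilon_2&=n\log(1/\beta),\quad& \varepsilon_3&=\beta^{-2}+n\log(1/\beta),\quad& \varepsilon_4&=\beta^{-2}\log(2+\beta).
\end{aligned}
\]
\begin{enumerate}
\item[(i)] For every $x$ there is a $\mu$ that is $(Cu_k,C)$-close to $\mu_x$ and satisfies $E_k(\mu)\le E(x)+C\varepsilon_k$.
\item[(ii)] For every $\mu$ there is an $x$ such that $\mu_x$ is $(Cu_k,C)$-close to $\mu$ and $E(x)\le E_k(\mu)+C\varepsilon_k$.
\end{enumerate}
\end{thm}

For the ground state much more is true. Let $\xi_k:[0,n]\to[0,\infty)$ be the quantile function (the inverse of the distribution function) of the minimiser of $E_k$. Two of these are explicit: $\xi_3(0)=\xi_4(0)=0$ and
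\[
\xi_3'(s)=\sqrt{\frac{a}{\sigma(n-s)}},\qquad \xi_4'(s)=P^{-1}\bigl(\sigma(n-s)\bigr).
\]
We correct the mean-field profile by replacing each spacing $d$ with the lattice spacing that has the pressure $a/d^2$:
\begin{equation}\label{Y}
H(d):=P^{-1}(a/d^2),\qquad Y(s):=\int_0^sH(\xi_2'(t))\,dt,\qquad d_i:=Y(i)-Y(i-1).
\end{equation}

\begin{thm}[The ground state in all regimes]\label{th:ground}
There is an absolute constant $C$ such that for all $n\ge C$, all $\beta>0$ and all $1\le i\le n$,
\begin{align}
|x_i^*-Y(i)|&\le Cd_i,\label{pos1}\\
\bigl|x_i^*-(\xi_2+\xi_4-\xi_3)(i-\tfrac12)\bigr|&\le Cd_i,\label{pos2}\\
\bigl|G-(G_2+G_4-G_3)\bigr|&\le CG/n.\label{energy}
\end{align}
Moreover, the distribution functions of $\mu_{x^*}$ and of the measure with quantile function $Y$ differ by at most $C$.
\end{thm}

\begin{cor}[Accuracy of the individual models]\label{cor}
There are absolute constants $C,\beta_0>0$ such that for $n\ge C$ and $1/n\le\beta\le\beta_0$,
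\[
G_2-G=\frac n2\log\frac1\beta+O(n),\qquad G_3-G\asymp\varepsilon_3,\qquad G_4-G\asymp\varepsilon_4,
\]
and the length of the pile-up is
\[
x_n^*=\sqrt{\frac{2\pi}3}\,n\beta-\frac{n\beta^2}{2\pi}\log\frac1\beta+O(1+n\beta^2).
\]
If instead $\beta\le1/n$, then $|x_i^*-\xi_2(i-\frac12)|\le Cd_i$. If $\beta\ge1$, then $|x_i^*-\xi_4(i-\frac12)|\le Cd_i$.
\end{cor}

\subsection{The five regimes}
After the rescalings of~\cite{GPPS}, closeness bounds the L\'evy distance, which metrises weak convergence. Parts (i) and (ii) of Theorem~\ref{th:gamma} are therefore the liminf and limsup inequalities, with errors of the following size.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llllcl}
\toprule
Cases&Range&Unit of length&Unit of energy&Model&Rescaled error\\\midrule
1, 2&$\beta\le1/n$&$n^2\beta^2$&$n^2$&$E_2$&$\log(1/\beta)/n$\\
2--4&$1/n\le\beta\le\frac12$&$n\beta$&$n/\beta$&$E_2$&$\beta\log(1/\beta)$\\
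&&&&$E_3$&$\beta\log(1/\beta)+1/(n\beta)$\\
&&&&$E_4$&$1/(n\beta)$\\
4, 5&$\beta\ge\frac12$&$n\log(2+\beta)$&$n\beta^{-2}\log(2+\beta)$&$E_4$&$1/n$\\
\bottomrule
\end{tabular}
\end{center}

In Cases 1 and 5 we keep $E_2$ and $E_4$, of which $E^{(1)}$ and $E^{(5)}$ are limiting forms. Theorem~\ref{th:gamma} gives $|G-G_k|\le C\varepsilon_k$, so by Corollary~\ref{cor} none of the $\varepsilon_k$ can be improved for $1/n\le\beta\le\beta_0$. At $\beta=n^{-1/2}$, for example, each single model has a relative error of order at least $n^{-1/2}$. Theorem~\ref{th:ground} shows that their combination has error $O(1/n)$.

\subsection{Related work}
The qualitative result of~\cite{GPPS} was extended to bounded domains in~\cite{vMMP}. The closest quantitative results concern the mean-field model. For a fixed interaction range (Case~2), Kimura and van Meurs~\cite{KvM21} bound the squared $H^{-1/2}$-distance between the discrete and continuum minimisers by $C(\log n)^3/n$. Van Meurs and Tanaka~\cite{vMT} let the range vary. For convex confinement on the line they bound the difference of the rescaled minimal energies by a quantity that corresponds to $\beta\log(1/\beta)$. The case $k=2$ of Theorem~\ref{th:gamma} is an elementary version of their bound at the level of functionals, and Corollary~\ref{cor} identifies its leading constant. We know of no earlier counterpart of the case $k=4$ or of Theorem~\ref{th:ground}.

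A second line of work concerns boundary layers. Hall~\cite{Hall} studied $\beta\sim n^{-1/2}$ formally, and de Geus, Peerlings and Hirschberger~\cite{dGPH} patched two explicit profiles together. The layer at the obstacle was derived for the mean-field energy in~\cite{GvMPS}, and for the discrete energy with $1\ll n\beta\ll\sqrt{n/\log n}$ in~\cite{vM}. Discrete layers between two barriers are treated in~\cite{HHvM}. Both \cite{GvMPS} and \cite{HHvM} leave the free end of the pile-up open. Estimate~\eqref{pos1} includes both ends.

\subsection{Comments}
\emph{Optimality of Theorem~\ref{th:ground}.} A continuous distribution function differs from that of $\mu_{x^*}$ by at least $\frac12$. The order $1/n$ in~\eqref{energy} is attained as $\sigma\to0$. In that limit $G\sim\frac14n(n+1)\sigma\log(1/\sigma)$ and $G_4\sim\frac14n^2\sigma\log(1/\sigma)$, while $G_3-G_2=O(\sigma n)$.

\emph{Methods.} We use the upper bound by Jensen's inequality from~\cite{GPPS}, P\'olya's decomposition of a convex function into tent functions, the taut string (see e.g.~\cite{DK}), and the comparison principle for ordered particles with convex repulsion (see e.g.~\cite{FIM}). The combination $\xi_2+\xi_4-\xi_3$ has the form of a composite expansion in matched asymptotics. The new ingredients are the lower bound of Lemma~\ref{l:string}, the uniform force estimate of Lemma~\ref{l:force}, and the barriers of Section~\ref{s:barriers}.

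\emph{The pinned wall.} We give it full weight in~\eqref{E}, as in~\cite{GvMPS} and in the force balance of~\cite{GPPS}. The energy displayed in~\cite{GPPS} gives it half weight. By Lemma~\ref{l:comp}, applied with $n$ and with $n-1$ walls, the $i$-th wall of that minimiser lies in $[x^*_{i-1},x_i^*]$. Hence \eqref{pos1} and \eqref{pos2} hold for it too.

\emph{Limitations.} Theorem~\ref{th:ground} is proved only for this potential and for a constant stress, and we do not compute the constants.

\subsection{Organisation}
Section~\ref{s:prel} collects preliminaries, and Section~\ref{s:gamma} contains the proof of Theorem~\ref{th:gamma}. We prove~\eqref{pos1} in Section~\ref{s:pos}, and the remaining statements in Section~\ref{s:energy}. The appendix treats the mean-field profile.

\section{Preliminaries}\label{s:prel}

\subsection{Notation}
We write $I(x)$ for the first sum in~\eqref{E}. The constants $c,C>0$, and those hidden in $\lesssim$, $\asymp$ and $O(\cdot)$, never depend on $n$ or $\sigma$. Convolutions with $f$ are principal values. For a density on an interval $(0,\ell)$ and a point $x$ we write
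\[
z=z(x):=\ell-x,\qquad\delta:=\min(x,z),\qquad w(x):=1+x^{-1/2},\qquad\ell_1:=\min(\ell,1).
\]

\subsection{The potential and the pressure}
Since $V''/f=2\coth s-1/s\ge1$, we have for $s,t>0$
\begin{equation}\label{f}
V(s)\le f(s)\le\frac1s,\quad f(s+t)\le e^{-t}f(s),\quad V''\asymp\Bigl(1+\frac1s\Bigr)f,\quad|f^{(j)}|\lesssim\Bigl(1+\frac1s\Bigr)^jf,
\end{equation}
the last bound being clear from the formula for $f$. By~\cite[Appendix]{GPPS},
\begin{equation}\label{Vhat}
\widehat V(\omega):=\int V(s)e^{-i\omega s}\,ds=\frac\pi\omega\Bigl(\coth\frac{\pi\omega}2-\frac{\pi\omega/2}{\sinh^2(\pi\omega/2)}\Bigr)>0,\qquad\widehat V(0)=2a.
\end{equation}

\begin{lem}\label{l:H}
The function $H$ is smooth and increasing on $[0,\infty)$. It satisfies $H(d)\asymp\log(1+d)$ and $|(d\,\partial_d)^jH|\lesssim\min(d,1)$ for $1\le j\le4$. The function $\kappa(d):=d-H(d)$ satisfies
\[
\kappa(d)=\frac{d^2}{4a}+O(d^3),\qquad0\le\kappa(d)\lesssim\min(d^2,d),\qquad|\kappa'(d)|\lesssim\min(d,1).
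\]
\end{lem}

\begin{proof}
The function $sf(s)$ is an even Schwartz function, decreasing for $s>0$, with value $1$ at $0$ and integral $2a$. Hence $d^2P(d)<a$. By Poisson summation, $d^2P(d)-a+d/2$ is smooth and vanishes to all orders at $d=0$. This gives the claims for small $d$. On $[c,\infty)$ we have $P\asymp-P'\asymp f$ and $|P^{(j)}|\lesssim P$, which gives the claims for large $d$.
\end{proof}

\subsection{Comparison}
The force on the $i$-th wall of a configuration $y$ is $F_i(y):=\sum_{j\ne i}f(y_i-y_j)$. The minimiser satisfies $F_i(x^*)=\sigma$ for $i\ge1$.

\begin{lem}\label{l:comp}
Let $y_0\le\dots\le y_n$ be real numbers, the positive ones being distinct.
\begin{enumerate}
\item[(i)] If $y_0\le0$ and $F_i(y)\ge\sigma$ whenever $y_i>0$, then $y\le x^*$.
\item[(ii)] If $0\le y_0<y_1$ and $F_i(y)\le\sigma$ for all $i\ge1$, then $x^*\le y$.
\end{enumerate}
\end{lem}

\begin{proof}
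Suppose in (i) that $y_i-x_i^*$ is maximal and positive. Then $y_i>0$ and $y_i-y_j\ge x_i^*-x_j^*$ for all $j$, strictly so for $j=0$. Since $f$ decreases on each half-line, $F_i(y)<F_i(x^*)=\sigma$, a contradiction. The proof of (ii) is the same.
\end{proof}

\subsection{The mean-field profile}
The energy $E_2$ has a unique minimiser~\cite{GPPS}. For fixed parameters the regularity of such minimisers is studied in~\cite{KvM20}. We need bounds that are uniform in the parameters, and we prove them in the appendix.

\begin{prop}\label{p:mf}
The minimiser of $E_2$ is supported on an interval $[0,\ell]$. It has a smooth density $\rho$ that satisfies $f*\rho=\sigma$ on $(0,\ell)$, and:
\begin{enumerate}
\item[(i)] $\rho\asymp\sigma(\sqrt z+z)\,w(x)$, and hence $n\asymp\sigma(\ell+\ell^2)$;
\item[(ii)] $|\partial_x^j\log\rho|\lesssim\delta^{-j}$ for $1\le j\le4$;
\item[(iii)] there is a $b\in(0,1]$ such that $\rlin:=\sigma(z+b)/(2a)$ satisfies $|\partial_x^j(\rho-\rlin)|\lesssim\sigma z\delta^{-10}$ for $\delta\ge1$ and $0\le j\le4$.
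\end{enumerate}
\end{prop}

\section{Proof of Theorem~\ref{th:gamma}}\label{s:gamma}

For a quantile function $\xi$ let $J_t(\xi):=\int_0^{n-t}V(\xi(s+t)-\xi(s))\,ds$, with $J_t:=0$ for $t\ge n$. This is non-increasing in $t$, and
\[
I_2=\int_0^\infty J_t\,dt,\qquad I_4=\int_0^n\Veff(\xi')\,ds.
\]
Let $\xi_x$ be the affine interpolation of a configuration $x$, which we may assume to have finite energy. Then $\int\xi_x\le\sum x_i$, and by the convexity of $V$,
\begin{equation}\label{jensen}
\sum_{k\ge1}J_k(\xi_x)\le I(x)\le\sum_{i=1}^n\Veff(x_i-x_{i-1}).
\end{equation}

The main step is a lower bound for $I$ by the lattice model without any error in the energy.

\begin{lem}\label{l:string}
There is an absolute constant $W$ with the following property. Let $n>2W$, and let $N$ be the inverse of $\xi_x$, extended by constants to $\R$. Then there is a non-decreasing polygon $\tilde N$, equal to $W$ on $(-\infty,-W]$ and to $n-W$ on $[x_n+W,\infty)$, such that
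\begin{equation}\label{tube}
N(y-W)-W\le\tilde N(y)\le N(y+W)+W\quad\text{for all }y,\qquad\text{and}\qquad I_4(\tilde N')\le I(x).
\end{equation}
\end{lem}

\begin{proof}
Let $\tilde N$ be the shortest graph between the two obstacles in~\eqref{tube} that joins $(-W,W)$ to $(x_n+W,n-W)$, extended by constants. It is a non-decreasing polygon. Its slope increases only at points of the upper obstacle, and decreases only at points of the lower one.

\emph{Step 1: Decomposition of the energies.} For $r,t>0$ set
\[
S(t):=\int(\tilde N'-t)_+\,dy,\qquad S_r(t):=\int\Bigl(\frac{N(y+r)-N(y)}r-t\Bigr)_+dy.
\]
The set $\{(s,y):\xi_x(s+k)-r\le y\le\xi_x(s)\}$ has area $\int(r-\xi_x(s+k)+\xi_x(s))_+\,ds=rS_r(k/r)$. Since $V(s)=\int_0^\infty(r-s)_+V''(r)\,dr$, it follows that
\[
J_k(\xi_x)=\int_0^\infty rV''(r)S_r(k/r)\,dr,\qquad I_4(\tilde N')=\sum_{k\ge1}\int_0^\infty rV''(r)S(k/r)\,dr.
\]

\emph{Step 2: Comparison at one level.} Up to finitely many points, $\{\tilde N'>t\}$ is the union of $p(t)$ maximal intervals $(\alpha,\alpha')$. The slope increases at $\alpha$ and decreases at $\alpha'$, so
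\[
N(\alpha'-W)-N(\alpha+W)=\tilde N(\alpha')-\tilde N(\alpha)+2W>0.
\]
Let $A$ be the union of the intervals $(\alpha+W,\alpha'-W)$. The set of those $y$ for which $[y,y+r]$ meets $A$ has measure at most $|A|+p(t)r$. Restricting the integral in $S_r$ to this set and dropping the positive part, we find
\[
S_r(t)\ge\int_AN'-t\bigl(|A|+p(t)r\bigr)=S(t)+p(t)\bigl(2W(1+t)-tr\bigr).
\]

\emph{Step 3: Summation.} With the substitution $r=k/t$, the previous steps and~\eqref{jensen} give
\[
I(x)-I_4(\tilde N')\ge\int_0^\infty\frac{p(t)}{t^3}\sum_{k\ge1}k^2V''(k/t)\bigl(2W(1+t)-k\bigr)\,dt.
\]
By~\eqref{f} we have $\sum_kk^3V''(k/t)\lesssim(1+t)\sum_kk^2V''(k/t)$. Indeed, for $t\ge1$ the two sums are of order $t^4$ and $t^3$, and for $t\le1$ both are comparable to their first term. The integrand is therefore non-negative if $W$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gamma}]
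\emph{The case $k=4$.} Let $d_*:=P^{-1}(\sigma n)\asymp\log(1+\beta)$. Since $\Veff(d)\lesssim dP(d)$, we have $\Veff(d_*)+\sigma n(1+d_*)\lesssim\varepsilon_4$.

\textbf{Liminf inequality.} Translate the density $\tilde N'$ to the right by $W+2Wd_*$, and add the density $1/d_*$ on $[0,2Wd_*]$. The resulting measure $\mu$ has mass $n$. By~\eqref{tube} its distribution function lies between $N(\cdot-2W(1+d_*))$ and $N+2W$. This gives the closeness, and
\[
E_4(\mu)\le I(x)+2W\Veff(d_*)+\sigma\int\xi_x+2W\sigma n(1+d_*)\le E(x)+C\varepsilon_4.
\]

\textbf{Limsup inequality.} Let $\xi$ be the quantile function of $\mu$, and set $x_i:=d_*+\xi(i-1)$ for $i\ge1$. By~\eqref{jensen} and Jensen's inequality, $E(x)\le E_4(\mu)+\Veff(d_*)+\sigma nd_*$.

\smallskip
\emph{The case $k=2$.} Note that $\sigma n^2\beta^2=\pi n$.

\textbf{Liminf inequality.} Take $\xi(s):=\xi_x(s)+\beta^2s$. Then $\int_1^\infty J_t(\xi)\,dt\le I(x)$ by~\eqref{jensen}, and $\int_0^1J_t(\xi)\,dt\le n\int_0^1V(\beta^2t)\,dt\lesssim\varepsilon_2$. The load term increases by $O(n)$.

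\textbf{Limsup inequality.} Take $x_i:=\xi(i-1+\theta)+\beta^2i$ for $i\ge1$. The average of $E(x)$ over $\theta\in(0,1)$ is at most
\[
\sum_{k\ge1}J_k(\xi)+nV(\beta^2)+\sigma\int\xi+O(n)\le E_2(\mu)+C\varepsilon_2,
\]
so a suitable $\theta$ exists.

\smallskip
\emph{The case $k=3$.} The limsup inequality follows from the previous case, since $I_2\le I_3$. For the liminf inequality let $\varphi$ be the uniform probability density on $[0,C]$. By~\eqref{Vhat}, $2a|\widehat\varphi|^2\le2a/(1+C^2\omega^2/12)\le\widehat V$ if $C$ is large. For the measure $\mu$ constructed in the case $k=2$ we therefore have $E_3(\mu*\varphi)\le E_2(\mu)+C\sigma n$.
\end{proof}

\section{The positions of the walls}\label{s:pos}

We prove~\eqref{pos1} by constructing configurations close to $Y$ to which Lemma~\ref{l:comp} applies. For this we first estimate the forces in configurations of the form~\eqref{Y}.

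\subsection{Regular densities}
We call a smooth density $\rho>0$ on $(0,\ell)$ \emph{$K$-regular} if
\begin{equation}\label{reg}
|\partial_x^j\log\rho|\le K\delta^{-j}\quad(1\le j\le4),\qquad\frac1K\le\frac{\rho(y)\,w(x)}{\rho(x)\,w(y)}\le K\Bigl(\frac{z(y)}{z(x)}\Bigr)^2\quad(0<y<x<\ell).
\end{equation}
In this subsection and the next, constants may depend on $K$. Let $M$, $N$ and $\xi$ be the mass, the distribution function and the quantile function of $\rho$, and let $Y(s):=\int_0^sH(\xi')$. Then $Y=T\circ\xi$, where
\begin{equation}\label{T}
T(x):=\int_0^x\tau(\rho),\qquad\tau(\rho):=\rho H(1/\rho),\qquad\min(\rho,1)\lesssim\tau\le1,\qquad1-\tau\lesssim1/\rho.
\end{equation}
By~\eqref{reg}, $\rho$ is \emph{almost decreasing}: $\rho(x)\le K\rho(y)$ for $y<x$. It is comparable to $\rho(x)$ within distance $\delta/2$ of $x$, and the mass between $x$ and the nearer end is $O(\delta\rho(x))$. Hence, at $x=\xi(s)$,
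\begin{equation}\label{m}
m(s):=\min(s,M-s)\asymp\delta\rho(x),\qquad|\partial_s^j\log\xi'|\lesssim m(s)^{-j}\quad(1\le j\le4).
\end{equation}
For all $x,y\in(0,\ell)$, with $\delta=\delta(x)$, \eqref{reg} also gives
\begin{align}
\rho(y)&\lesssim\rho(x)\bigl(1+|x-y|/\delta\bigr)^2\bigl(1+\sqrt{x/y}\bigr),\label{g1}\\
\rho(y)\Bigl|\int_x^y\frac1\rho\Bigr|&\lesssim|x-y|\bigl(1+|x-y|/\delta\bigr)\bigl(1+\sqrt{x/y}\bigr).\label{g2}
\end{align}

\subsection{The force estimate}
The \emph{walls of $\rho$} are the points $Y(j)$ for integers $0\le j\le M-1$. Let $F_i$ be the force on the $i$-th of them.

\begin{lem}\label{l:force}
If $\rho$ is $K$-regular, $2\le i\le M-1$ and $x=\xi(i)$, then
\[
|F_i-(f*\rho)(x)|\lesssim\omega(x):=\frac{1+1/\rho(x)}{\delta(1+\delta)^2}.
\]
\end{lem}

\begin{proof}
Let $m=m(i)\ge1$. For $\zeta\in\{\xi,Y\}$ define
\[
D_\zeta(t):=f\bigl(\zeta(i)-\zeta(i-t)\bigr)-f\bigl(\zeta(i+t)-\zeta(i)\bigr),\qquad D^1_\zeta(t):=t^2\zeta''(i)V''(t\zeta'(i)).
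\]
The definition of $H$ makes these leading terms match exactly:
\begin{equation}\label{match}
\sum_{k\ge1}D_Y^1(k)=-\bigl(P(Y')\bigr)'(i)=-\bigl(a/\xi'^2\bigr)'(i)=\int_0^\infty D^1_\xi(t)\,dt=-2a\rho'(x).
\end{equation}

\emph{Step 1: Nearby walls when $\rho(x)\ge1$.} Let $u:=\xi'(i)\le1$, so that $mu\asymp\delta$. For $|\theta|\le\frac12$ set $q_\zeta(\theta):=(\zeta(i+m\theta)-\zeta(i))/(mu\theta)$. By~\eqref{m} and Lemma~\ref{l:H}, $\|\log q_\zeta\|_{C^4}\lesssim1$ and $\|q_Y-q_\xi\|_{C^4}\lesssim u$. With $r=ut$ and $\theta=t/m$ we have
\[
D_\zeta=f(rq_\zeta(-\theta))-f(rq_\zeta(\theta)).
\]
This is odd in $\theta$, and its linear term at fixed $r$ is $D^1_\zeta$. We regard $D^1_\zeta$ and the Taylor remainder $D^3_\zeta:=D_\zeta-D^1_\zeta$ as functions of $r$. By~\eqref{f},
\begin{align*}
|D^3_\zeta|+r|\partial_rD^3_\zeta|+u^{-1}|D_Y^3-D^3_\xi|&\lesssim\delta^{-3}r^2e^{-cr}&&(0<t\le m/2),\\
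|D^1_\zeta|+|\partial_rD^1_\zeta|+u^{-1}|D_Y^1-D^1_\xi|&\lesssim\delta^{-1}e^{-cr}&&(t>0).
\end{align*}
A sum over the integers in an interval differs from the integral by at most the total variation plus twice the supremum. We apply this to $D_Y^3$ on $t\le m/2$ and to $D_Y^1$ on $t>m/2$. Using $dt=dr/u$ and~\eqref{match}, we obtain
\[
\Bigl|\sum_{1\le k\le m/2}D_Y(k)-\int_0^{m/2}D_\xi\Bigr|\lesssim\delta^{-3}\int_0^{C\delta}(r+r^2)e^{-cr}\,dr+\delta^{-1}e^{-c\delta}\lesssim\omega.
\]

\emph{Step 2: Distant walls when $\rho(x)\ge1$.} On each of the ranges $t<i-m/2$ and $t>i+m/2$, the function $f(Y(i)-Y(t))$ is monotone and of size $O(f(c\delta))$. Its sum over the integers thus equals its integral up to $O(\omega)$. It remains to replace $Y$ by $\xi$ in this integral.

We have $\rho(x)/w(x)\gtrsim\min(\rho(x),\delta\rho(x))\gtrsim1$. Hence $\rho\gtrsim1$ on $(0,x+z/2)$ by~\eqref{reg}, and $|T(y)-T(x)|\gtrsim|y-x|$ for all $y$. By~\eqref{T} and~\eqref{g2}, the error of the replacement is bounded by a multiple of
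\[
\int_{|y-x|\ge c\delta}V''(c|x-y|)\,\rho(y)\Bigl|\int_x^y\frac1\rho\Bigr|\,dy\lesssim\frac1\delta\int_{|y-x|\ge c\delta}e^{-c'|x-y|}\bigl(1+\sqrt{x/y}\bigr)\,dy\lesssim\omega.
\]

\emph{Step 3: The case $\rho(x)\le1$.} Now $\delta\gtrsim1$. A Taylor expansion of $\rho$ and~\eqref{g1} give $(f*\rho)(x)=-2a\rho'(x)+O(\rho(x)\delta^{-3})$.

Let $d:=Y'(i)\ge H(1)$, and note that $f(d)\le P(d)=a\rho(x)^2$. By Lemma~\ref{l:H}, $Y^{(j+1)}=O(m^{-j})$ on $[i-m/2,i+m/2]$ for $1\le j\le3$. For a small constant $c_1$, Taylor's formula and~\eqref{f} therefore give
\[
|D_Y(k)-D_Y^1(k)|\lesssim m^{-3}f(d)e^{-ck}\quad(1\le k\le c_1m),\qquad|D^1_Y(k)|\lesssim f(d)e^{-ck}\quad(k\ge1).
\]
For the remaining walls we use
\begin{equation}\label{far}
|Y(j)-Y(i)|\ge\max\bigl(c,\ d+c|j-i|^{1/3}-C\bigr)\qquad(j\ne i).
\end{equation}
For $j>i$ this holds because $\rho$ is almost decreasing, so that $Y'\ge\max(c,d-C)$ on $(i,M)$. The same bound on $Y'$ holds on $[i-1,i]$ by~\eqref{m}. For $j<i$ write $\xi(j)=x-t/\rho(x)$. Then $i-j\lesssim t(1+t)^2$ by~\eqref{g1}. On the other hand $\tau\gtrsim\rho(x)$ on $(0,x)$ and $x-\xi(i-1)\lesssim1/\rho(x)$, so $Y(i-1)-Y(j)\ge ct-C$. This proves~\eqref{far}.

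By~\eqref{far}, the walls with $|j-i|>c_1m$ contribute $O(f(d)m^{-3})$ to $F_i$. With~\eqref{match} we conclude that $F_i=-2a\rho'(x)+O(\rho(x)^2m^{-3})$, and $\rho(x)^2m^{-3}\asymp1/(\rho(x)\delta^3)\lesssim\omega$.
\end{proof}

\subsection{Barriers}\label{s:barriers}
From now on $\rho$ is the density of Proposition~\ref{p:mf}, so that $\xi=\xi_2$. It is $K$-regular for an absolute $K$, and so are the perturbations $\rho^\pm$ below. We mark their associated quantities by $\pm$. We choose the constants $K,t_0,A,B,\nu_0,L$ and the lower bound for $n$ in this order, each large compared with the earlier ones. Implicit constants depend only on those already fixed.

\emph{Step 1: Perturbing the density.} Fix a smooth non-increasing $\eta$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[\frac34,\infty)$. Fix a smooth $\chi\ge0$ that equals $0$ on $(-\infty,1]$ and $t^{-2}$ on $[2,\infty)$. For $\Lambda\ge1$ let $\varphi_\Lambda(t):=\Lambda^{-1}\chi(t/\Lambda)\eta(t/\ell)$. This function is non-increasing for $t\ge2\Lambda$, and $f*\varphi_\Lambda=-V*\varphi_\Lambda'$. Therefore
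\begin{equation}\label{bump}
|f*\varphi_\Lambda|\lesssim1,\qquad(f*\varphi_\Lambda)(t)\ge c\Lambda t^{-3}\mathbf 1_{\{t\le\ell/2\}}-Ce^{-t/2}\quad\text{for }t\ge6\Lambda.
\end{equation}
Define
\[
\Lambda_0:=\max\Bigl(1,\frac{A^2}{\sigma\ell}\Bigr),\quad\Lambda_1:=\max\Bigl(1,\frac A{\sqrt\sigma}\Bigr),\quad g(x):=A\bigl(\varphi_{\Lambda_0}(x)-\varphi_{\Lambda_1}(z)\bigr),\quad\rho^\pm:=\rho\mp g.
\]
By Proposition~\ref{p:mf}(i), $|\partial_x^jg|\lesssim A^{-1}\rho\,\delta^{-j}$ for $0\le j\le4$. So $\rho^\pm\asymp\rho$ are $K$-regular with $K$ independent of $A$, and $\|g\|_{L^1}\lesssim A$. Since $f$ is odd, $(f*g)(x)=A(f*\varphi_{\Lambda_0})(x)+A(f*\varphi_{\Lambda_1})(z)$.

Let $\mathcal B:=\{x\ge t_0\Lambda_0,\ z\ge t_0\Lambda_1\}$. For $x\in\mathcal B$ let $e\in\{0,1\}$ denote the nearer end. By~\eqref{bump}, $f*g\ge cA\Lambda_e\delta^{-3}$ on $\mathcal B$ if $t_0$ is large. On the other hand $1/\rho\lesssim\Lambda_e$ there, so $\omega\lesssim\Lambda_e\delta^{-3}$. We fix $A$ so that the first quantity exceeds twice the error in Lemma~\ref{l:force}. A wall of $\rho^\pm$ with index $j\ge2$ and $x=\xi^\pm(j)$ then falls into one of three classes:
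\begin{enumerate}
\item[(a)] $x\in\mathcal B$, and $\pm(F_j^\pm-\sigma)\le0$;
\item[(b)] $\delta<t_0$, and $|F_j^\pm-\sigma|\lesssim1/\delta$;
\item[(c)] $\Lambda_0>1$ and the wall is among the first $O(1)$, or $\Lambda_1>1$ and it is among the last $O(1)$.
\end{enumerate}
To see (c), recall that $n\asymp\sigma(\ell+\ell^2)$ is large. If $\Lambda_0>1$, then $\ell/\Lambda_0$ is large and $\{x<t_0\Lambda_0\}$ has mass $O(\sigma\ell\Lambda_0)=O(1)$. If $\Lambda_1>1$, then $\ell/\Lambda_1$ is large and $\{z<t_0\Lambda_1\}$ has mass $O(\sigma\Lambda_1^2)=O(1)$.

\emph{Step 2: The lower barrier.} Let
\begin{equation}\label{lower}
y_i:=Y^-\bigl((i-2B)_+\bigr)-Y^-(B),\qquad0\le i\le n.
\end{equation}
Up to a translation, this arises from the walls of $\rho^-$ by adding $2B$ walls at the origin and deleting the last ones. Since $M^-=n+O(1)$, at least $B$ walls are deleted. Both operations increase the force on the remaining walls. Since $T^-$ is a contraction, the increase is at least $Bf(x)+Bf(z)\ge Bf(\delta)$. For large $B$ this outweighs the error in class (b). The walls of class (c), and those with index $j<2$, have been deleted or satisfy $y_i\le0$. Lemma~\ref{l:comp}(i) gives $y\le x^*$.

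\emph{Step 3: The upper barrier when the free end is dense.} Let $\nu:=\sigma\ell_1$, and assume $\nu\ge\nu_0$. Then $\Lambda_0=\Lambda_1=1$. With $\lambda:=\ell_1\nu^{-2/3}$, the set $\{z\le t\}$ has mass $\asymp(t/\lambda)^{3/2}$ for $t\le\ell_1/2$. Put $r:=B^{4/5}\lambda$, which is at most $\ell_1/2$ if $\nu_0$ is large.

Let $j_*$ be the index of the last wall of $\rho^+$. We delete the first $B$ walls, and add a cluster of $B':=n-j_*+B\asymp B$ walls at the points
\[
Y^+(j_*)+r(1+q/B'),\qquad0\le q<B'.
\]
This gives a configuration $y_0<\dots<y_n$. Both operations decrease the force on the old walls. Consider an old wall of class (b). If $\delta=x$, the deletion lowers its force by at least $Bf(x)$. If $\delta=z$, then $z\gtrsim\lambda$, and the cluster lowers its force by at least $B'f(z+2r)\gtrsim B^{1/5}/z$. Hence $F_i(y)\le\sigma$ for all old walls.

Now consider a wall of the cluster. The rest of the cluster and the wall $j_*$ exert on it a force $O(B\log B/r)$. The walls $j<j_*$ exert a force at most $\sigma+C/\lambda$ on the wall $j_*$, by (b). At least $cB^{6/5}$ of them lie within distance $r$ of that wall. Each of these exerts on the cluster wall a force that is smaller by at least $c/r$, and the others exert no larger force than on the wall $j_*$. Altogether
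\[
F_i(y)\le\sigma+\lambda^{-1}\bigl(C+CB^{1/5}\log B-cB^{2/5}\bigr)\le\sigma
\]
for large $B$. Lemma~\ref{l:comp}(ii) gives $x^*\le y$.

\emph{Step 4: The upper barrier when the free end is dilute.} Assume $\nu<\nu_0$. Since $n$ is large, so is $\ell$, and $\sigma<\nu_0$. Put $\Lambda:=L\sigma^{-1/2}$. Both $\Lambda$ and $\ell/\Lambda$ are large. We extend $\rho$ by zero and define on $\R$
\begin{align*}
\tilde\rho&:=\eta\bigl(\tfrac z{2\Lambda}\bigr)\rlin+\bigl(1-\eta\bigl(\tfrac z{2\Lambda}\bigr)\bigr)\rho,\\
g_1&:=\begin{cases}\dfrac{2\sigma\Lambda^3\,\eta(z/\ell)}{a(z+b+3\Lambda)^2}&\text{if }z+b\ge-\Lambda,\\-\rlin&\text{otherwise.}\end{cases}
\end{align*}
In this step we replace the earlier $\rho^+$ by $\rho^+:=\tilde\rho+g_1-A\varphi_{\Lambda_0}$. This density is supported on $[0,\ell+b+\Lambda]$. In terms of the distance $\hat z:=z+b+\Lambda$ to the new end,
\[
\rho^+=\frac\sigma{2a}\,\frac{\hat z^2(\hat z+3\Lambda)}{(\hat z+2\Lambda)^2}\quad\text{for }z\le\Lambda,\qquad\rho^+\asymp\sigma\,\frac{\hat z^2}{\hat z+\Lambda}\,w(x)\quad\text{on the whole support.}
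\]
Together with Proposition~\ref{p:mf} this shows that $\rho^+$ is $K$-regular with an absolute $K$.

We have $f*\rlin=\sigma$. Comparing $\tilde\rho$ with $\rho$ when $z\ge2\Lambda$, and with $\rlin$ otherwise, we find from Proposition~\ref{p:mf}(iii) that
\[
|f*\tilde\rho-\sigma|\lesssim\sigma(\Lambda+z_+)^{-9}\qquad\text{for }x>0.
\]
The function $g_1$ is of class $C^1$ and non-decreasing in $x$. Hence $f*g_1=-V*g_1'\le0$ everywhere, and
\begin{equation}\label{margin}
f*g_1\le-c\sigma\Lambda^3(\Lambda+z_+)^{-3}\qquad\text{for }z\le\ell/2.
\end{equation}

Consider a wall with $z\le\ell/2$. If $\hat z\ge\Lambda$, then $1/\rho^+\lesssim\Lambda$, so $\omega\lesssim\Lambda\hat z^{-3}=L^{-2}\sigma\Lambda^3\hat z^{-3}$. If $\hat z\le\Lambda$, then $\hat z\rho^+\gtrsim1$ by~\eqref{m}. This means that $\hat z\gtrsim L^{1/3}\sigma^{-1/2}$, which is large, and so $\omega\lesssim\hat z^{-2}\lesssim L^{-2/3}\sigma$. By~\eqref{bump}, the term $-A\varphi_{\Lambda_0}$ raises the force by at most $Ce^{-\ell/4}$. For large $L$ and $n$, \eqref{margin} dominates all these errors, and therefore $F_j^+\le\sigma$.

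For the walls with $x\le\ell/2$, the classification (a)--(c) remains valid as an upper bound on the force, because the additional error $O(\ell^{-9})$ is negligible compared with $x^{-3}$. Finally $M^+-n\asymp\sigma\Lambda^2=L^2$. We let $y$ consist of the last $n+1$ walls of $\rho^+$. This deletes at least $B$ and at most $O(L^2)$ walls on the left. The deletion removes class (c) and, as in Step~3, outweighs the error in class (b). Again $x^*\le y$.

\subsection{Proof of~\eqref{pos1}}
All constants are now fixed. The function $Y'$ is almost increasing. By~\eqref{m} and Proposition~\ref{p:mf}(i),
\[
Y'(t)\lesssim\Bigl(\frac{n-s}{n-t}\Bigr)^{1/2}Y'(s)\qquad\text{for }t/2\le s\le t<n.
\]
It follows that
\begin{equation}\label{spacing}
d_i\asymp Y'(i-\tfrac12),\quad d_{i+1}\asymp d_i,\quad Y(n)\lesssim Y(n/2),\quad|Y(i\pm k)-Y(i)|\gtrsim\sqrt k\,d_i,
\end{equation}
whenever the indices lie in $[0,n]$.

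Except on the part $z<2\Lambda$ in Step~4, which has mass $O(1)$, we have $\rho^\pm\asymp\rho$ and $\int|\rho^\pm-\rho|\lesssim1$. Moreover $|\tau'(\rho)|\lesssim H(1/\rho)$ by Lemma~\ref{l:H}, and $\rho$ is almost decreasing. Outside that part we therefore have
\[
N^\pm(x)=N(x)+O(1),\qquad T^\pm(x)=T(x)+O\bigl(H(1/\rho(x))\bigr).
\]
With~\eqref{spacing} this gives $Y^\pm(s)=Y(i)+O(d_i)$ whenever $|s-i|\lesssim1$ and $0\le s\le n-C_1$, for a suitable constant $C_1$. Also $Y^-(B)\lesssim d_1\lesssim d_i$. The barriers thus prove~\eqref{pos1} for $i\le n-C_2$, with another constant $C_2$.

For the last $C_2$ walls the lower bound follows from the monotonicity of $x^*$ and~\eqref{spacing}. For the upper bound let $\lambda':=\ell-\xi(n-1)$, so that $d_n\asymp\log(1+\lambda')$. The part of $\rho^+$ beyond $\xi^+(n-C_2)$ has mass $O(1)$ and length $O(\lambda')$. By Jensen's inequality and $H(d)\asymp\log(1+d)$, we get $Y^+(M^+)-Y^+(n-C_2)\lesssim d_n$. The cluster of Step~3 adds at most $2r\lesssim d_n$. This completes the proof of~\eqref{pos1}.

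The last estimate in~\eqref{spacing} turns~\eqref{pos1} into $Y(i-C)\le x_i^*\le Y(i+C)$, whenever these arguments lie in $[0,n]$. This is the statement of Theorem~\ref{th:ground} on distribution functions.\qed

\section{The composite formula and the minimal energy}\label{s:energy}

\begin{lem}\label{l:composite}
For $0<s<n$ we have $|\xi_2(s)-\xi_3(s)|\lesssim1$ and $|Y-(\xi_2+\xi_4-\xi_3)|(s)\lesssim Y'(s)$.
\end{lem}

\begin{proof}
Since $\xi_4'=H(\xi_3')$, the second difference equals $\int_0^s(\kappa(\xi_3')-\kappa(\xi_2'))\,dt$. We split $(0,s)$ into at most three pieces according to $x=\xi_2(t)$. Since $\xi_2'$ is almost increasing and $\min(\xi_2',1)\lesssim Y'$, it suffices to show that each piece contributes $O(1)$ to the first difference, and $O(\min(\xi_2',1))$, evaluated at its right endpoint, to the second.

\emph{The bulk $\delta>1$.} Integrating Proposition~\ref{p:mf}(iii) gives $n-t=\sigma(z+b)^2/(4a)+O(\sigma+\sigma zx^{-9})$. Hence $\xi_3'\asymp\xi_2'$ and $|\xi_3'-\xi_2'|\lesssim\delta^{-2}\xi_2'$. Now use $\xi_2'\,dt=dx$, $\int_{\delta>1}\delta^{-2}dx\lesssim1$ and $|\kappa'(d)|\lesssim\min(d,1)$.

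\emph{The layer $x\le\min(1,\ell/2)$.} With $D:=(\sigma n)^{-1/2}$ we have $\xi_3'\asymp D$, $\xi_2'\asymp D\sqrt x$ and $t\asymp\sqrt x/D$. So $\int_0^t\xi_3'\lesssim1$ and $\int_0^t\xi_3'^2\lesssim\xi_2'(t)$.

\emph{The layer $z\le\min(1,\ell/2)$.} Here $\rho\asymp\sigma\sqrt{z/\ell_1}$ and $n-t\asymp z\rho$. Integrating from the start of the layer up to $t$, we find $\int\xi_3'\lesssim1$ and $\int\xi_3'^2\lesssim\sigma^{-1}(1+\log(\ell_1/z))\lesssim\xi_2'(t)$.

In both layers $\xi_2'\lesssim\xi_3'$, so the claim follows from $\kappa(d)\lesssim\min(d^2,d)$.
\end{proof}

\begin{proof}[Proof of~\eqref{pos2} and~\eqref{energy}]
Estimate~\eqref{pos2} follows from~\eqref{pos1}, \eqref{spacing} and Lemma~\ref{l:composite}.

For~\eqref{energy} we fix $n$ and vary $\sigma$. The functions $G$ and $G_k$ are concave, and tend to zero as $\sigma\to0$. For almost every $\sigma$ their derivatives are $\sum_ix_i^*$ and $\int_0^n\xi_k$. By~\eqref{pos1} and Lemma~\ref{l:composite},
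\[
G'=\int_0^nY+O(Y(n))=(G_2+G_4-G_3)'+O(Y(n)).
\]
The first equality and~\eqref{spacing} also give $G'\gtrsim nY(n)$. The error is therefore $O(G'/n)$. Since this holds for all $\sigma$ with the same constant, we can integrate from $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $1/n\le\beta\le\beta_0$, and recall that $\sigma n=\pi\beta^{-2}$. We have $G_2,G_4\le G_3\asymp n/\beta$, so the error in~\eqref{energy} is $O(1/\beta)$.

By Lemma~\ref{l:H}, the derivative $(G_3-G_4)'=\int_0^nm\,\kappa(\sqrt{a/(\sigma m)})\,dm$ is $O(n^{3/2}\sigma^{-1/2})$, and it also equals $n/(4\sigma)+O(n^{1/2}\sigma^{-3/2})$. Integrating the first bound up to $1/n$ and the second beyond it, we get
\[
G_3-G_4=\tfrac n4\log(\sigma n)+O(n).
\]
Lemma~\ref{l:composite} gives $G_3-G_2\lesssim\sigma n$. Conversely, the minimiser $\rho_3$ of $E_3$, extended by zero, satisfies
\[
G_2\le E_2(\rho_3)=G_3-\frac14\iint_{\R^2}V(x-y)\bigl(\rho_3(x)-\rho_3(y)\bigr)^2dx\,dy\le G_3-c\sigma n,
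\]
because $\rho_3^2\gtrsim\sigma n$ on $(0,\frac12)$. The three energy estimates now follow from~\eqref{energy} if $\beta_0$ is small.

For the length, we have $d_n\lesssim1+1/\sigma$ and $\xi_4(n)-\xi_4(n-\frac12)\lesssim1+1/\sigma$. So \eqref{pos2} and Lemma~\ref{l:composite} give $x_n^*=\xi_4(n)+O(1+1/\sigma)$. Finally
\[
\xi_4(n)=\xi_3(n)-\int_0^n\kappa(\xi_3')=2\sqrt{an/\sigma}-\frac{\log(\sigma n)}{4\sigma}+O(1/\sigma).
\]

If $\beta\le1/n$, then $\ell\lesssim1$. By~\eqref{T} and~\eqref{m}, $0\le\xi_2-Y\lesssim\xi_2'\lesssim1$ at $i-\frac12$, and so $\xi_2-Y\lesssim d_i$ there. If $\beta\ge1$, then $\sigma(\sqrt\ell+\ell)\lesssim1$, so $d_i\gtrsim d_1\gtrsim1\gtrsim|\xi_2-\xi_3|$.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{p:mf}}

As is usual in logarithmic potential theory, we continue the density analytically by means of its force field. The uniformity comes from the fact that this continuation has positive real part in a fixed strip.

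\emph{Step 1: The support.} Let $\rho$ denote the minimising measure. It has no atoms. The first variation gives a constant $c_0$ such that $U:=V*\rho+\sigma x-c_0$ satisfies $U\ge0$ a.e.\ on $[0,\infty)$ and $U\le0$ on the support. In particular the support is bounded. On the closure of a gap in the support, $U$ is continuous and strictly convex, so it would be negative inside. To the left of the support $U$ is increasing, and so it is negative there too. Hence the support is an interval $[0,\ell]$, and $U=0$ a.e.\ on it.

\emph{Step 2: Analytic continuation.} The function $f(\zeta)-1/\zeta$ is analytic for $|\Im\zeta|<\pi$ and real on $\R$. Also $f$ decays at infinity in this strip, and $-\Im f(x+i\pi/2)=\pi/(2\cosh^2x)$. By the maximum principle, $-\Im f>0$ for $0<\Im\zeta<\pi/2$. In this half-strip define
\[
R(\zeta):=\frac i\pi\Bigl(\int f(\zeta-y)\,\rho(dy)-\sigma\Bigr).
\]
Then $\Re R>0$, and the distributional boundary value of $R$ on $\R$ is $\rho-iU'/\pi$. This is real on $(0,\ell)$. By reflection, $R$ extends analytically to the strip $|\Im\zeta|<\pi/2$ slit along $(-\infty,0]$ and $[\ell,\infty)$. The extension has positive real part and equals $\rho$ on $(0,\ell)$. Carath\'eodory's inequality gives
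\begin{equation}\label{harnack}
|\rho^{(j)}(x)|\le2\,j!\,\rho(x)\min(\delta,1)^{-j}\qquad(j\ge1).
\end{equation}

\emph{Step 3: The two ends.} On the half-disc $\{|v|<1,\ \Re v>0\}$, the function $\Re R(\ell_1v^2)$ is positive and harmonic, and it vanishes on the diameter except at $0$. By the Herglotz representation,
\[
R(\ell_1v^2)=q(1/v-v)+R_1(v),
\]
where $q\ge0$ and $\Re R_1\ge0$ vanishes on the whole diameter. By reflection $R_1$ is analytic in the unit disc, with $R_1(0)=0$. The Poisson formula gives $R_1(v)\asymp vR_1(\frac12)$ for $0<v\le\frac34$, and $|R_1(v)|\lesssim|v|R_1(\frac12)$ for $|v|\le\frac12$.

Let $S:=\rho(\ell_1/4)\asymp q+R_1(\frac12)$. Since $\rho\asymp S$ on $[\ell_1/4,\ell_1/2]$, we have for $0<\epsilon\le\frac12$
\[
cS\le\frac1\pi\int f(\ell_1\epsilon^2+y)\rho(y)\,dy\le|R(-\ell_1\epsilon^2+i0)|\le\frac{2q}\epsilon+CS\epsilon.
\]
Choosing $\epsilon$ small gives $q\gtrsim S$. Thus $\rho\asymp S\sqrt{\ell_1/x}$ for $x\le\ell_1/2$.

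The same representation holds at $\ell$. There $q=0$, since otherwise $U'=\sigma-f*\rho\to-\infty$ as $x\downarrow\ell$, and $U$ would become negative. Thus $\rho\asymp\rho(\ell-\ell_1/4)\sqrt{z/\ell_1}$ for $z\le\ell_1/2$, and $(f*\rho)(\ell)=\sigma$.

\emph{Step 4: The size of $\rho$.} The function $U$ is now known to be continuous. Hence $V*\rho=\sigma(z+b)$ on $[0,\ell]$, where $0<\sigma b=(V*\rho)(\ell)\le(f*\rho)(\ell)=\sigma$.

If $\ell\le2$, then \eqref{harnack} and Step~3 give $\rho\asymp S\sqrt{z/x}$, and $(f*\rho)(\ell)=\sigma$ gives $S\asymp\sigma$.

Let $\ell>2$. The identity for $V*\rho$ bounds the mass within distance $1$ of any $x\in[0,\ell]$ by $C\sigma(1+z)$. Let $\delta\ge\frac14$. Then $\rho(x)\lesssim\sigma z$ by~\eqref{harnack}. For a large constant $C_3$, the points with $|y-x|\ge C_3$ contribute at most $\sigma z/2$ to $(V*\rho)(x)$. The other points contribute $O(\rho(x))$, by~\eqref{harnack} and Step~3. Hence $\rho(x)\gtrsim\sigma z$. Together with Step~3 this proves (i).

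\emph{Step 5: The bulk.} By~\eqref{Vhat}, $1/\widehat V$ is a smooth even symbol of order one. Its inverse Fourier transform $\Phi$ is therefore smooth away from the origin and decays rapidly with all its derivatives. Convolution with $\Phi$ divides affine functions by $2a$. Since $V*\rho=\sigma(z+b)+U$ on $\R$, we obtain $\rho=\rlin+\Phi*U$. The function $U$ vanishes on $[0,\ell]$ and satisfies $|U(y)|\lesssim\sigma(1+|y-\ell|)$. For $\delta\ge1$ it follows that
\[
|\partial_x^j(\Phi*U)(x)|\lesssim\sigma\int_{|y-x|\ge\delta}\frac{z+|y-x|}{|y-x|^{12}}\,dy\lesssim\sigma z\delta^{-10},
\]
which is (iii). Finally, (ii) follows from~\eqref{harnack} for $\delta\le1$, and from (i) and (iii) for $\delta\ge1$.\qed

\end{document}
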